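\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{defn*}{Definition}
\newcommand{\M}{\textsc{Maker}}
\newcommand{\B}{\textsc{Breaker}}

\begin{document}
\title{Component Games on Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Percolation on every $d$-regular expander of large girth has its phase transition at $1/(d-1)$. We prove the corresponding theorem for the $(m:b)$ Maker--Breaker component game. On every locally tree-like $d$-regular expander, and for every sufficiently large constant $m$, \M{} builds a component of linear size if $b<(d-2)m$, and cannot do so if $b>(d-2)m$. Previously her win was known only under nearly optimal expansion of small sets.

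For irregular tree-like expanders and integer ratios $b/m$, we show that the threshold is the largest average degree of a connected set of linear size, minus two. We also show that $m$ has to be large: for every fixed $m$ there are $d$-regular expanders of arbitrarily large girth on which \B{} wins with bias about $3dm/4$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices. In the $(m:b)$ \emph{component game} on $G$, \M{} and \B{} alternately claim free edges, $m$ per move for her and $b$ per move for him, until none is left. \M{} wants her edges to contain a large connected component. We write $s^*_{m,b}(G)$ for the number of vertices in her largest component under optimal play. All our bounds hold whichever player starts. Extra edges never harm their owner, so we allow strategies that use fewer edges than the bias permits.

If both players move at random, \M's graph resembles bond percolation on $G$ with parameter $m/(m+b)$. The random graph intuition therefore predicts that she can build a \emph{giant} component, one of size $\Omega(n)$, exactly when percolation produces one. On expanders the percolation threshold depends only on the local structure of the graph. This paper asks how far the same is true of the game.

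\subsection{Previous results}

Bednarska and \L uczak~\cite{BL} showed that the $(1:b)$ game on $K_n$ has a phase transition at $b\approx n$, as predicted. Hod and Naor~\cite{HN} turned to $d$-regular graphs with $d$ fixed. They proved that $s^*_{1,d-2}(G)=O(\log n)$ for every such graph, and that on the \emph{random} $d$-regular graph \M{} builds a giant component whenever $b<(d-2)m$. They pointed out the agreement with the percolation threshold $1/(d-1)$. On the binomial random graph, Hod, Krivelevich, M\"uller, Naor and Wormald~\cite{HKMNW} located the transition of the $(1:b)$ game at the appearance of the $(b+2)$-core. Day and Falgas-Ravry~\cite{DF} studied a rooted $(m:b)$ game on lattices and infinite trees.

Much more general results are known for percolation. Alon, Benjamini and Stacey~\cite[Theorem 3.2]{ABS} proved that the threshold is $1/(d-1)$ on \emph{every} sequence of $d$-regular expanders with girth tending to infinity, however weak the expansion. This was extended to other local limits in~\cite{BNP,ABoS}.

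\M's strategy in~\cite{HN} does not reach that far. She grows a single tree, and needs every small set $S$ to have more than $(b/m)|S|$ outgoing edges. Near the threshold this is almost the best expansion a $d$-regular graph can have.

\subsection{Our results}

A graph is an \emph{$h$-expander} if at least $h|S|$ edges leave each set $S$ of at most half of its vertices. A vertex is \emph{$r$-acyclic} if the ball of radius $r$ around it induces a tree. By a \emph{tree-like expander sequence} we mean graphs $G_n$, on $n\to\infty$ vertices, such that for some constants $\Delta$ and $h>0$:
\begin{itemize}
\item each $G_n$ is an $h$-expander with all degrees between $2$ and $\Delta$;
\item for every fixed $r$, all but $o(n)$ vertices of $G_n$ are $r$-acyclic.
\end{itemize}
For a vertex set $S$, let $\bar d(S)=|S|^{-1}\sum_{v\in S}\deg v$, where degrees are taken in the whole graph.

\begin{thm}\label{thm:general}
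Let $(G_n)$ be a tree-like expander sequence and let $\rho>0$.
\begin{enumerate}
\item[(i)] Suppose that, for some $\gamma,\epsilon>0$, each $G_n$ has a connected set $S$ with $|S|\ge\gamma n$ and $\bar d(S)\ge\rho+2+\epsilon$. Then there are $m_0$ and $\delta>0$, depending only on $\Delta,h,\gamma,\epsilon$, such that $s^*_{m,b}(G_n)\ge\delta n$ for all fixed $m\ge m_0$ and $b\le\rho m$, and all large $n$.
\item[(ii)] Suppose that $\rho$ is an integer and that, for some $\epsilon>0$, all connected sets $S$ with $\bar d(S)\ge\rho+2-\epsilon$ have size $o(n)$. Then $s^*_{m,b}(G_n)=o(n)$ for all fixed $m$ and $b\ge\rho m$.
\end{enumerate}
\end{thm}

The two parts meet. After passing to a subsequence we may define
\[
\alpha=\lim_{\gamma\to0}\ \lim_{n\to\infty}\ \max\{\bar d(S):S\text{ is connected in }G_n,\ |S|\ge\gamma n\},
\]
with $\gamma$ rational. For integer $\rho$ and large $m$, \M{} then builds a giant component in the $(m:\rho m)$ game if $\rho<\alpha-2$, and fails if $\rho>\alpha-2$.

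On regular graphs we determine the threshold to within a single edge per move.

\begin{thm}\label{thm:regular}
Fix $d\ge3$.
\begin{enumerate}
\item[(i)] Let $(G_n)$ be a $d$-regular tree-like expander sequence. For every fixed $m\ge m_0(d,h)$ there is $\delta=\exp(-O_{d,h}(\log^2m))$ such that $s^*_{m,b}(G_n)\ge\delta n$ for all $b<(d-2)m$ and all large $n$.
\item[(ii)] For every $m$ there is $c>0$ such that $s^*_{m,b}(G)=O(n^{1-c})$ for all $b>(d-2)m$ and all $d$-regular graphs $G$.
\end{enumerate}
\end{thm}

Since $b<(d-2)m$ means $m/(m+b)>1/(d-1)$, this is the game version of the Alon--Benjamini--Stacey theorem. Its main content is part~(i). A stronger form of part~(ii) is asserted without a written proof in a remark of~\cite{HN}; we prove the form we need.

It is natural to hope that Theorem~\ref{thm:regular}(i) holds for $m=1$, as it does on random regular graphs. For $d\ge6$ it does not, and no value of $m$ serves all expanders.

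\begin{thm}\label{thm:gates}
Let $d\ge6$ and $m\ge1$, and put $h=d^{-2m-3}/34$. For every $g$ there are a constant $C$ and infinitely many $d$-regular $h$-expanders $G$ of girth at least $g$ such that
\[
s^*_{m,b}(G)\le C\qquad\text{whenever }b\ge\lfloor3(d-1)m/4\rfloor .
\]
For $m=1$ it suffices that $b\ge\lceil d/2\rceil$.
\end{thm}

Letting $g$ grow slowly gives a tree-like expander sequence on which \B{} prevents a giant component with a bias below $(d-2)m$. These graphs have the same local limit and the same percolation threshold as random regular graphs. So for each fixed $m$ the threshold of the game is not a local quantity.

\begin{rem*}
Even for large $m$, the agreement with percolation depends on regularity. Suppose the $G_n$ are bipartite expanders with degrees $D\ge3$ on one side and $3$ on the other, and girth tending to infinity. A connected set with $x$ vertices on the first side and $y$ on the second has $x\le2y+1$. Equality holds for a ball of odd radius $k$ centered on the second side. Joining a maximal family of disjoint such balls by paths of length $O(k)$, and letting $k\to\infty$, gives $\alpha-2=2D/3-1$. Percolation on the limiting tree predicts the ratio $\sqrt{2(D-1)}-1$, which is far smaller for large $D$.
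\end{rem*}

\subsection{Notation}

An edge is \emph{free} if nobody has claimed it, and a subgraph is \emph{intact} if all of its edges are free. An edge \emph{leaves} a vertex set if exactly one of its endpoints is in the set. Components are always components of \M's graph, and a component is \emph{live} if a free edge leaves it.

We use two counts repeatedly. A ball of radius $j$ has at most $\Delta^{j+1}$ vertices. If $S$ induces a tree, then exactly $2+\sum_{v\in S}(\deg v-2)$ edges leave $S$.

\section{\M's strategy}

In this section \B{} starts, and isolated vertices are not counted as components.

\M{} first builds linearly many components of bounded size, and then links them. This plan follows the percolation arguments of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and of~\cite{ABS}. Their sprinkling step is not available against an opponent, who may claim far more edges than the expansion guarantees around \M's components. She overcomes this by attaching many large intact subgraphs to her components. Together these subgraphs are so large that the claimed edges cannot stop them from expanding.

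\subsection{Two lemmas}

Put $\lambda=1+h/(2\Delta)$, and note that $h\le\Delta$.

\begin{lem}\label{lem:expand}
Let $G$ be an $h$-expander on $n$ vertices with maximum degree at most $\Delta$, and let $F$ be a set of edges. If $|U|\ge2|F|/h$, then at least $\min(n/2,\lambda^j|U|)$ vertices are within distance $j$ of $U$ in $G-F$. Two such sets, each of size at least $u\ge1$, are joined in $G-F$ by a path of length at most $2\lceil\log_\lambda(n/u)\rceil$.
\end{lem}

\begin{proof}
Let $X\supseteq U$ with $|X|\le n/2$. At least $h|X|-|F|\ge h|X|/2$ edges of $G-F$ leave $X$, so adding the neighbors of $X$ multiplies its size by at least $\lambda$. This proves the first statement. After $\lceil\log_\lambda(n/u)\rceil$ steps each of the two sets has grown to more than $n/2$ vertices, so they meet.
\end{proof}

\begin{lem}\label{lem:split}
If nonnegative numbers have sum $x$ and none exceeds $2x/3$, then they can be split into two classes, each with sum at least $x/3$.
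\end{lem}

\begin{proof}
Put the numbers into the first class in decreasing order, until its sum reaches $x/3$. That sum is then at most $2x/3$.
\end{proof}

\subsection{Playing on irregular expanders}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Note that $\rho+2+\epsilon\le\Delta$. Put $L=\lceil48\Delta/(\epsilon h)\rceil$. We will choose a large integer $r$, then take $m$ large, and finally let $n\to\infty$. The positive constants $c_1,c_2,c_3$, and those implied by $O(\cdot)$, depend only on $\Delta,h,\gamma,\epsilon$.

\medskip\noindent\emph{Preparation.}
Root a spanning tree of $S$. Repeatedly remove a lowest vertex that has at least $r$ descendants, counting itself, together with these descendants. This partitions all but fewer than $r$ vertices of $S$ into connected \emph{pieces} of sizes between $r$ and $\Delta r$. Discard the pieces containing a vertex that is not $(\Delta r+L)$-acyclic; they cover $o(n)$ vertices.

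Call a remaining piece $P$ \emph{rich} if $\bar d(P)\ge\rho+2+\epsilon/2$. We have
\[
\sum_{v\in S}(\deg v-\rho-2-\epsilon/2)\ge\epsilon\gamma n/2,
\]
and each term is at most $\Delta$. So the rich pieces cover at least $\epsilon\gamma n/(2\Delta)-o(n)$ vertices, and there are at least $c_1n/r$ of them.

Extend each edge leaving a rich piece $P$ to a non-backtracking walk of length $L$, called a \emph{tentacle}. This is possible because the minimum degree is at least two. The piece and its tentacles lie in a ball that induces a tree. Hence the tentacles are paths, disjoint outside $P$, each with $L$ vertices outside $P$. There are at least $(\rho+\epsilon/2)|P|$ of them.

Let $P^+$ be the vertex set of $P$ together with its tentacles. Then $|P^+|=O(r)$, and each vertex lies in at most $\Delta^{L+1}=O(1)$ of the sets $P^+$. A greedy choice therefore gives a family $\mathcal P$ of at least $c_2n/r^2$ rich pieces for which the sets $P^+$ are pairwise disjoint.

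\medskip\noindent\emph{Stage I.}
This stage lasts $\tau=\lfloor c_2n/(2\Delta mr^2)\rfloor$ moves. In each move \M{} claims all the edges inside some intact pieces of $\mathcal P$, chosen to have between $m-\Delta r$ and $m$ vertices in total. The two players claim at most $\Delta m(\tau+1)<|\mathcal P|$ edges in this stage, so she never runs out of intact pieces.

Let $t$ be the total size of her pieces. For $m\ge2\Delta r$ we have
\[
t\ge\tau(m-\Delta r)\ge c_3n/r^2 .
\]
She has at most $t/r$ components, with at least $(\rho+\epsilon/2)t$ tentacles attached to them. From now on only these tentacles are considered. Define
\[
D=2L+2\lceil\log_\lambda(r^2/c_3)\rceil=O(\log r).
\]
Fix $r$ so that $D/r\le\epsilon/(16\Delta)$. Take $m\ge\max(2\Delta r,2D)$ so large that $\rho m/(m-\Delta r)\le\rho+\epsilon/16$.

\medskip\noindent\emph{Stage II.}
A \emph{link} is an intact path of length at most $D$ between two distinct components. \M{} claims $\lfloor m/D\rfloor\ge m/(2D)$ links per move, one after another. She stops as soon as one component carries more than two thirds of the intact tentacles.

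Each link reduces the number of components. So she claims at most $t/r$ links, with at most $Dt/r\le\epsilon t/16$ edges in all, in at most $2Dt/(rm)+1$ moves. Up to any moment of this stage, the total number of \B's edges is at most
\[
\rho m\Bigl(\tau+\frac{2Dt}{rm}+2\Bigr)\le\Bigl(\rho+\frac\epsilon{16}\Bigr)t+\frac{\epsilon t}8+2\rho m\le\Bigl(\rho+\frac\epsilon4\Bigr)t .
\]
An edge lies in at most one tentacle, and her edges from Stage~I lie in none. Thus at all times at least $\epsilon t/8$ tentacles are intact, and at most $\Delta t$ edges have been claimed.

It remains to show that a link exists as long as she has not stopped. By Lemma~\ref{lem:split}, the components split into two classes, each carrying at least $\epsilon t/24$ intact tentacles. Let $U_1,U_2$ be the sets of vertices on the intact tentacles of the two classes. Then $|U_i|\ge L\epsilon t/24\ge2\Delta t/h\ge t$. Lemma~\ref{lem:expand}, with $F$ the set of claimed edges, gives an intact path of length at most $2\lceil\log_\lambda(n/t)\rceil$ from $U_1$ to $U_2$. Extending it along a tentacle at each end gives a walk that contains a link.

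When she stops, some component carries at least $\epsilon t/12$ tentacles. It has at least $\epsilon t/(12\Delta)\ge\epsilon c_3n/(12\Delta r^2)$ vertices.
\end{proof}

\subsection{Playing up to the threshold}

When $b=(d-2)m-1$, \M{} gains only one outgoing edge per move. A move spent entirely on linking would cost her the gains of about $b$ moves. She therefore routes most of each link through untouched parts of the graph, where it creates new outgoing edges and nearly pays for itself.

\begin{proof}[Proof of Theorem~\ref{thm:regular}(i)]
We may assume that $b=(d-2)m-1$ and $\Delta=d$. Implied constants now depend on $d$ and $h$. Put
\begin{gather*}
a=\lceil\log_2(36dm/h)\rceil,\qquad z=7md^{3a+5},\qquad k=\lceil\log_\lambda(3dz/h)\rceil,\qquad\ell=a+1+k,\\
W=4d\ell,\qquad R=(W+1)(a+1),\qquad N=\lfloor d^{-3R}n\rfloor,\qquad K=NW .
\end{gather*}
Then $a$, $\ell$, $W$ and $\log z$ are $\Theta(\log m)$, while $R=\Theta(\log^2m)$. So for large $m$, and then large $n$,
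\begin{equation}\label{eq:par}
3dzK/h\le n/2,\qquad2\ell+2\lceil\log_\lambda(n/K)\rceil\le m,\qquad2a+2\le m .
\end{equation}

Let $T$ be a subtree of $G_n$ whose $(a+1)$-neighborhood induces a tree. For an edge $xy$ leaving $T$, with $x\in T$, its \emph{branch} consists of $xy$ and the complete $(d-1)$-ary tree of depth $a$ that hangs from $y$ away from $T$. The vertices of the branch other than $x$ form its \emph{crown}. Each crown has at least $2^a\ge m$ vertices. If $T$ has $j$ edges, then it has $(d-2)j+d$ branches, which are edge-disjoint and have disjoint crowns.

\medskip\noindent\emph{Stage I.}
\M{} builds $N$ trees in succession, spending $W$ moves on each. For each tree she picks an $R$-acyclic root at distance more than $2R$ from all earlier roots and more than $R$ from all of \B's edges. Such a root exists, since the number of excluded vertices is at most
\[
o(n)+Nd^{2R+1}+2b(K+1)d^{R+1}<n .
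\]
The ball of radius $R$ around it is intact.

In each of the $W$ moves she chooses an intact branch of the current tree, and claims a subtree of it that has $m$ edges and contains its first edge. The radius of the tree grows by at most $a+1$ per move, so the tree and its branches stay inside the ball. After $i$ of her moves and \B's replies, at least $(d-2)mi+d-bi=i+d$ branches are intact. Hence she can always continue.

Let $\mathcal B$ be the set of branches of the $N$ finished trees. After \B's last reply, the number of intact members of $\mathcal B$ is at least
\[
N\bigl((d-2)mW+d\bigr)-b(K+1)=K+dN-b\ge K .
\]

\medskip\noindent\emph{Stage II.}
In each move \M{} will reduce the number of components and add new branches to $\mathcal B$. The members of $\mathcal B$ will remain attached to her components and edge-disjoint, with disjoint crowns. We will show that such a move and \B's reply together reduce the number of intact members by at most $2d\ell$. There are fewer than $N$ moves, so at least $K-2d\ell N=K/2$ members are intact before each of them and after the last. In the whole of the two stages at most $3dmK$ edges are claimed.

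She stops when one component carries more than two thirds of the intact branches. That component has at least $K/(3d)=\exp(-O(\log^2m))\,n$ vertices, as required.

Suppose she has not stopped. By Lemma~\ref{lem:split}, the components split into two classes, each carrying at least $K/6$ intact branches. Let $U_1,U_2$ be the unions of the corresponding crowns, so that $|U_i|\ge2^aK/6\ge6dmK/h$. Let $X_i$ be the set of vertices joined to $U_i$ by an intact path of length at most $k$. By Lemma~\ref{lem:expand} and~\eqref{eq:par}, $|X_i|\ge3dzK/h$.

Let $Z$ consist of the vertices within distance $3a+3$ of an endpoint of a claimed edge, together with the vertices that are not $2m$-acyclic. Then
\[
|Z|\le6dmK\cdot d^{3a+4}+o(n)\le zK,\qquad\text{and so}\qquad|X_i\setminus Z|\ge2dzK/h .
\]
Apply Lemma~\ref{lem:expand} again, now with $F$ the set of at most $dzK$ edges that meet $Z$. By~\eqref{eq:par}, it gives a path $Q$ from $X_1\setminus Z$ to $X_2\setminus Z$ that avoids $Z$ and has at most $m-2\ell$ edges. For $i=1,2$, an intact path $P_i$ of length at most $k+a+1=\ell$ joins the corresponding end of $Q$ to a component of the $i$th class.

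Extend $Q$ to a tree $T$ with exactly $m-2\ell$ edges, using only vertices within distance $a+1$ of the first vertex of $Q$. This is possible because $2^a\ge m$. The $(a+1)$-neighborhood of $T$ lies within distance $2m$ of that vertex, so it induces a tree. It also lies within distance $2a+2$ of $Q$. Since $Q$ avoids $Z$, this neighborhood is at distance more than $a+1$ from every claimed edge. Consequently $T$ and its branches are intact, and are vertex-disjoint from all members of $\mathcal B$.

\M{} claims $P_1\cup T\cup P_2$, which has at most $m$ edges and joins two components. She adds the branches of $T$ to $\mathcal B$. No edge of $T$ lies in a member of $\mathcal B$. Each edge of $P_1\cup P_2$, and each edge of \B's reply, lies in at most one member. The number of intact members therefore changes by at least
\[
(d-2)(m-2\ell)+d-2\ell-b\ge-2d\ell .\qedhere
\]
\end{proof}

\section{\B's strategy}

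In this section and the next \M{} starts. Here isolated vertices count as components, and neither expansion nor girth is used.

\subsection{Reacting to each merge}

We use the reactive strategy of~\cite{HN}, adapted to irregular graphs. Let $\rho$ be a positive integer. Whenever a move of \M{} forms a component $C$ out of $j+1$ earlier components, \B{} claims $\rho j$ free edges leaving $C$, or all of them if there are fewer. The values of $j$ in one move sum to at most $m$, so bias $\rho m$ suffices.

\begin{claim}\label{clm:react}
After each move of \B, the number of free edges leaving a live component $C$ is at most
\[
f(C)=\rho+2+\sum_{v\in C}(\deg v-2-\rho).
\]
\end{claim}

\begin{proof}
For a single vertex $v$ we have $f(\{v\})=\deg v$. Suppose $C$ is formed from $C_0,\dots,C_j$, where $j\ge1$. These were all live, and at least $j$ of \M's new edges left two of them. So at most $\sum_if(C_i)-2j=f(C)+\rho j$ free edges leave $C$ before \B{} replies. If $C$ is still live afterwards, he has claimed $\rho j$ of them.
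\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By Claim~\ref{clm:react}, a component $C$ that is live after \B's move satisfies $\bar d(C)>\rho+2-(\rho+2)/|C|$. So either $|C|\le(\rho+2)/\epsilon$ or $\bar d(C)\ge\rho+2-\epsilon$. In both cases $|C|=o(n)$. Every new component is a union of at most $m+1$ such components.
\end{proof}

\subsection{Using one extra edge}

A single extra edge cannot be shared among the $m$ components that \M{} may touch in one move. \B{} decides where to spend it by a weight function, in the spirit of Erd\H os and Selfridge~\cite{ES}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}(ii)]
\B{} plays as above with $\rho=d-2$, so that $f(C)=d$. He also keeps a counter $\phi(C)$ for each component. The counters start at zero and are added when components merge. Define $\kappa>1$ by $(m+1)^{1-\kappa}=1-1/(2m)$, and let
\[
w(C)=\begin{cases}2^{-\phi(C)}|C|^\kappa,&\phi(C)<d;\\0,&\text{otherwise.}\end{cases}
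\]
After his reactive steps he picks a component of maximum weight, claims a free edge leaving it if there is one, and increases its counter by one. The proof of Claim~\ref{clm:react} now shows that at most $d-\phi(C)$ free edges leave a live component $C$ after his move. In particular, $\phi(C)<d$ for such $C$.

If \M{} forms $C$ from $C_0,\dots,C_j$, then convexity gives $w(C)\le(m+1)^{\kappa-1}\sum_iw(C_i)$. Equivalently,
\[
w(C)-\sum_iw(C_i)\le\frac{w(C)}{2m}.
\]
She forms at most $m$ components in a move. So she raises the total weight by at most half of the new maximum weight, and \B{} then lowers it by at least as much. After his moves the total weight is thus at most $n$, and every live component has at most $(2^dn)^{1/\kappa}$ vertices. No component is ever more than $m+1$ times this size.
\end{proof}

\section{Expanders with gates}

We now prove Theorem~\ref{thm:gates}. The graph consists of bounded blocks, arranged much as in a replacement product~\cite{RVW}, that communicate only through well separated vertices. \B{} closes each of these vertices the first time \M{} plays near it.

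We use the following known fact. For all $k\ge3$ and $g$ there are arbitrarily large $k$-regular graphs of girth at least $g$ whose second eigenvalue $\mu$ is at most $2\sqrt{k-1}+0.1$. Indeed, a random $k$-regular graph satisfies the eigenvalue bound with probability tending to one~\cite{Fr}, and the girth bound with probability bounded away from zero~\cite{Bo}. Such a graph is a $((k-\mu)/2)$-expander~\cite{HLW}. It is therefore a $0.7$-expander if $k\ge6$, and a $(k/4)$-expander if $k\ge25$.

We may assume that $g\ge2m+5$. Fix a $d$-regular graph $H$ of this kind. Choose a maximal set of vertices of $H$ at pairwise distances at least $2m+3$, and call them \emph{ports}. The balls of radius $m+1$ around the ports induce disjoint trees. The number $t$ of ports is at least $|V(H)|/d^{2m+3}$, and we take $H$ so large that $t\ge25$. Let $\Gamma$ be any $t$-regular graph of the same kind.

Take a copy $H_u$ of $H$ for each vertex $u$ of $\Gamma$, and match its ports with the edges of $\Gamma$ at $u$. For each edge $uv$ of $\Gamma$, replace the corresponding ports $p\in H_u$ and $q\in H_v$ by two new vertices, called \emph{gates}. Join the first gate to $\lceil d/2\rceil$ former neighbors of $p$ and to $\lfloor d/2\rfloor$ former neighbors of $q$. Join the second gate to the remaining $d$ former neighbors. The resulting graph $G$ is $d$-regular.

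\begin{claim}
$G$ is an $h$-expander of girth at least $g$, where $h=d^{-2m-3}/34$.
\end{claim}

\begin{proof}
Identifying the two gates of each pair turns $G$ into the union of the copies $H_u$, glued at their ports. A cycle of $G$ becomes a closed trail there, which contains a cycle. That cycle either stays in one copy, or changes copies at distinct glued vertices that correspond to a closed trail in $\Gamma$. In both cases its length is at least $g$.

Let $H'$ be $H$ without its ports, and let $s=|V(H')|$. We first show that $H'$ is a $0.4$-expander. Let $S\subseteq V(H')$ with $|S|\le s/2$. Suppose that $e'$ edges of $H'$ leave $S$, and that $y$ vertices of $S$ are adjacent to ports. The expansion of $H$ gives $e'+y\ge0.7|S|$. These $y$ vertices and their $(d-1)y$ neighbors in $H'$ are all distinct, so $dy\le|S|+e'$. As $d\ge6$, the two inequalities give $e'\ge0.4|S|$.

Now let $S\subseteq V(G)$, and suppose that $e$ edges leave $S$. Let $A$ be the set of those $u$ for which $S$ contains more than half of $H'_u$. Call a vertex of $H'_u$ \emph{exceptional} if it is in $S$ while $u\notin A$, or outside $S$ while $u\in A$. By the previous paragraph there are at most $2.5e$ exceptional vertices.

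For each edge $uv$ of $\Gamma$ leaving $A$, choose a path of length two from $H'_u$ to $H'_v$ through a gate. These paths are disjoint, and each contains an exceptional vertex or an edge leaving $S$. Hence
\[
\frac t4\min\bigl(|A|,|V(\Gamma)\setminus A|\bigr)\le3.5e .
\]
It follows that one of $S$ and its complement, say $S'$, has at most $(14s/t+2.5)e$ vertices that are not gates. Each gate in $S'$ has a neighbor in $S'$ or lies on an edge leaving $S'$, and distinct gates have no common neighbor. So $|S'|\le(28s/t+6)e\le34d^{2m+3}e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
The \emph{zone} of a gate $x$ is the ball of radius $m+1$ around it. The zones are vertex-disjoint trees. Each consists of two \emph{halves}, which lie in different copies of $H$ and meet only in $x$.

Suppose a move of \M{} contains $j\ge1$ edges of a zone in which she has not played before. One of the two halves contains at most $\lfloor j/2\rfloor$ of them. Let $P_x$ be the component of $x$ formed by her edges in that half. \B{} claims all free edges of that half that leave $P_x$. Their number is at most
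\[
c(j)=\lceil d/2\rceil+(d-2)\lfloor j/2\rfloor .
\]
We have $c(j)\le3(d-1)j/4$ for $j=1,2$, and hence for all $j$, since $c(j+2)=c(j)+d-2$. His whole reply thus takes at most $\lfloor3(d-1)m/4\rfloor$ edges. If $m=1$, it takes at most $\lceil d/2\rceil$.

At the end of the game, assign each set $P_x$ to the copy containing the \emph{other} half of its zone. Assign every remaining vertex that is not a gate to its own copy. The gates left unassigned are isolated in \M's graph. All edges at $P_x\setminus\{x\}$ lie in the half where \B{} replied. So her only edges leaving $P_x$ go from $x$ into the other half, and each of her edges joins two vertices assigned to the same copy. Her components therefore have at most $s+2t(m+1)$ vertices. This bound does not depend on $\Gamma$, which can be arbitrarily large.
\end{proof}

\section{Concluding remarks and open problems}

\paragraph{Small biases.}
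We have not determined the threshold of the $(1:b)$ game on general expanders. Theorem~\ref{thm:gates} shows that it can be as low as about $d/2$. Can it be substantially lower on a $d$-regular tree-like expander sequence?

\paragraph{How large must $m$ be?}
Fix $d\ge6$ and let $h\to0$. By Theorem~\ref{thm:gates}, the constant $m_0(d,h)$ in Theorem~\ref{thm:regular} must be $\Omega(\log(1/h))$. Our proof needs $m$ to be polynomial in $1/h$. It would be interesting to find the right order.

\paragraph{The remaining ratios.}
Theorem~\ref{thm:regular} does not treat $b=(d-2)m$, which is the subject of a conjecture in~\cite{HN}. On irregular graphs, Theorem~\ref{thm:general} leaves out the ratios from $\alpha-2$ up to the next larger integer. At a fractional ratio \B{} has to round his reply to each component, and \M{} may be able to profit by using only the components where he rounded down.

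\paragraph{Short cycles.}
Percolation is local on all bounded-degree expanders, whether tree-like or not~\cite{ABoS}. When short cycles are plentiful, the cheapest way to cut off a component need not be to claim the edges leaving it. Is the threshold ratio for large $m$ still determined by the local limit?

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, Largest random component of a $k$-cube, \emph{Combinatorica} 2 (1982), 1--7.
\bibitem{ABoS} Y.~Alimohammadi, C.~Borgs and A.~Saberi, Locality of random digraphs on expanders, arXiv:2103.09952.
\bibitem{ABS} N.~Alon, I.~Benjamini and A.~Stacey, Percolation on finite graphs and isoperimetric inequalities, \emph{Ann. Probab.} 32 (2004), 1727--1745.
\bibitem{BL} M.~Bednarska and T.~\L uczak, Biased positional games and the phase transition, \emph{Random Structures Algorithms} 18 (2001), 141--152.
\bibitem{BNP} I.~Benjamini, A.~Nachmias and Y.~Peres, Is the critical percolation probability local?, arXiv:0901.4616.
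\bibitem{Bo} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem{DF} A.~N.~Day and V.~Falgas-Ravry, Maker--Breaker percolation games II: Escaping to infinity, arXiv:1907.00210.
\bibitem{ES} P.~Erd\H os and J.~L.~Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.
\bibitem{Fr} J.~Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.
\bibitem{HKMNW} R.~Hod, M.~Krivelevich, T.~M\"uller, A.~Naor and N.~Wormald, Component games on random graphs, arXiv:2012.08821.
\bibitem{HN} R.~Hod and A.~Naor, Component games on regular graphs, arXiv:1301.0282.
\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.
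\bibitem{RVW} O.~Reingold, S.~Vadhan and A.~Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, \emph{Ann. of Math.} 155 (2002), 157--187.
\end{thebibliography}

\end{document}
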